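# Normal measures with the same ultrapower separate the Ketonen and Lipschitz orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kaplan's theorem that, relative to a measurable cardinal, the Ketonen and Lipschitz orders can differ, even under the Weak Ultrapower Axiom. The separation follows from a theorem of ZFC: the orders differ whenever the least measurable cardinal has at least two normal measures and all its normal measures have the same ultrapower. The proof of this implication uses no forcing and no inner model theory.

## 1. Introduction

For a σ-complete ultrafilter $W$, let $j_W:V\to M_W$ be its ultrapower embedding, with $M_W$ transitive. The *Weak Ultrapower Axiom* (Weak UA) says that any two such ultrapowers have a common internal ultrapower. The Ultrapower Axiom (UA) also requires the resulting square of embeddings to commute.

### Previous results

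Goldberg proved that the Lipschitz order $<_L$ extends the Ketonen order $<_k$, and that they coincide under UA [3, 4]. He asked whether they can differ [4, Question 9.2.10]. Kaplan answered this as follows.

**Main Theorem** (Kaplan [7]). *If ZFC is consistent with a measurable cardinal, then ZFC + Weak UA is consistent with the existence of σ-complete ultrafilters $\mathcal V<_L\mathcal W$ that are Ketonen incomparable.*

Weak UA was first separated from UA by Benhamou and Goldberg [1]. Kaplan's proof starts from the following later model, which he quotes from a separate paper.

**Theorem B** (Kaplan [6, Theorem 0.4]). *Some forcing extension of $L[U]$ satisfies Weak UA and has a unique measurable cardinal. This cardinal carries exactly two normal measures, and they have the same ultrapower.*

The argument of [7], the only previous proof I know, then returns to the forcing. For the Lipschitz reduction, it develops a substitute for nice names by fusion, checks that least codes agree between different ultrapowers, and evaluates the codes on an altered generic. For Ketonen incomparability, it restricts a hypothetical comparison to $L[U]$ and uses a lemma on images of clubs under finite iterations.

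### What is new

We replace all of these steps by the following implication.

**Theorem A** (ZFC). *Let $\kappa$ be the least measurable cardinal, and suppose that all normal measures on $\kappa$ have the same ultrapower. Let $U_0\ne U_1$ be normal measures on $\kappa$, and put*
$$W=\{X\subseteq\kappa:\{\alpha:\{\beta:\beta+\alpha\in X\}\in U_1\}\in U_1\}.$$
*Then $U_0<_L W$, but $U_0$ and $W$ are Ketonen incomparable.*

The Main Theorem follows by applying Theorem A in the model of Theorem B.

The choice of $U_0$ and $W$, and the aim of recovering $j_{U_0}(X)$ from $j_{U_1}(X)$, come from [7]. The new observation is that any enumeration of $P(\kappa)$ *belonging to the common ultrapower* performs this recovery.

Sections 2 and 3 prove Theorem A. This completes the proof for a reader who grants Theorem B, as [7] does. So that no work is hidden in that citation, Section 4 also proves Theorem B, using only textbook material and one classical fact about $L[U]$.

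## 2. The two orders

Let $D,W$ be σ-complete ultrafilters on $\kappa$. Then $D<_LW$ means that there are families $Z_\xi\subseteq P(\xi)$, for $\xi<\kappa$, such that
$$X\in D\iff\{\xi<\kappa:X\cap\xi\in Z_\xi\}\in W\qquad(X\subseteq\kappa).$$
This is the usual definition, because the maps $X\mapsto\{\xi:X\cap\xi\in Z_\xi\}$ are exactly the super-Lipschitz maps. The relation $D<_kW$ requires in addition that $Z_\xi$ be a σ-complete ultrafilter on $\xi$ for $W$-almost all $\xi$.

Put $\delta=[\mathrm{id}]_W$. By Łoś's theorem, $D<_LW$ if and only if some $Z\in M_W$ with $Z\subseteq P(\delta)$ satisfies
$$X\in D\iff j_W(X)\cap\delta\in Z\qquad(X\subseteq\kappa).\tag{1}$$
If $\kappa$ is the least measurable cardinal, every σ-complete ultrafilter on an ordinal below $\kappa$ is principal. In that case,
$$D<_kW\ \Longrightarrow\ D=\{X\subseteq\kappa:\xi\in j_W(X)\}\text{ for some }\xi<\delta.\tag{2}$$

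## 3. Proof of Theorem A

Let $j_0,j_1:V\to M$ be the ultrapower embeddings of $U_0,U_1$. Put $\lambda=j_1(\kappa)$, and let $k:M\to N$ be the ultrapower of $M$ by $j_1(U_1)$.

The composite $k\circ j_1$ is the ultrapower embedding of $U_1\times U_1$, and the two coordinate projections represent $\kappa$ and $\lambda$. The map $(\alpha,\beta)\mapsto\beta+\alpha$ is injective on the measure-one set of pairs of infinite cardinals $\alpha<\beta$. So $W$ is isomorphic to $U_1\times U_1$, and
$$M_W=N,\qquad j_W=k\circ j_1,\qquad \delta:=[\mathrm{id}]_W=\lambda+\kappa.$$

**Step 1: $j_0$ and $j_1$ agree on the ordinals.** This is an instance of an observation of Woodin (see [5]). If it fails, let $\alpha$ be the least ordinal at which the embeddings of some two normal measures on the least measurable cardinal disagree. Then $\alpha$ is definable without parameters. All these embeddings therefore send $\alpha$ to the ordinal with the same definition in $M$, a contradiction.

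**Step 2: $U_0<_LW$.** Since $P(\kappa)\in M$, there are an ordinal $\theta$ and a bijection $e:\theta\to P(\kappa)$ with $e\in M$. By hypothesis,

> $e$ belongs to the ultrapower by every normal measure on $\kappa$.

Apply $j_t$, for $t=0,1$. In $M$, the set $j_t(e)$ belongs to the ultrapower by every normal measure on $\lambda$. In particular, $j_0(e)$ and $j_1(e)$ both belong to $N$. Hence so does
$$T=j_0(e)\circ j_1(e)^{-1},$$
which is a permutation of $P(\lambda)^M$. For $X=e(\nu)$, Step 1 gives
$$T(j_1(X))=j_0(e)(j_1(\nu))=j_0(e)(j_0(\nu))=j_0(X).$$
Also $j_W(X)\cap\lambda=j_1(X)$, since $k$ has critical point $\lambda$. Therefore
$$X\in U_0\iff\kappa\in j_0(X)\iff\kappa\in T(j_W(X)\cap\lambda).$$
So $Z=\{Y\in P(\delta)^N:\kappa\in T(Y\cap\lambda)\}$ belongs to $N$ and witnesses (1).

**Step 3: $U_0$ and $W$ are Ketonen incomparable.** They are distinct, since $\delta\neq\kappa$. If $W<_kU_0$, then by (2), $W$ is derived from $j_0$ using an ordinal below $\kappa$. This would make $W$ principal, which it is not.

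Suppose that $U_0<_kW$. By (2), $U_0$ is derived from $j_W$ using some $\xi<\lambda+\kappa$. Such an ordinal depends on only one of the two coordinates:

- If $\xi<\lambda$, then $\xi=j_1(h)(\kappa)=j_W(h)(\kappa)$ for some $h:\kappa\to\kappa$.
- If $\xi=\lambda+\eta$ with $\eta<\kappa$, then $\xi=j_W(h)(\lambda)$ for $h(\beta)=\beta+\eta$.

Both projections of $U_1\times U_1$ equal $U_1$, so in either case
$$U_0=\{X:h^{-1}[X]\in U_1\}.$$

This is impossible for distinct normal measures, by the usual argument. The club $C$ of ordinals closed under $h$ belongs to $U_0$. So for $U_1$-almost all $\alpha$ we have $h(\alpha)\in C$, and hence $h(\alpha)\le\alpha$. If $h(\alpha)<\alpha$ almost everywhere, then $h$ is constant almost everywhere and $U_0$ is principal. Otherwise $h$ is the identity almost everywhere and $U_0=U_1$. Both are contradictions. ∎

## 4. A proof of Theorem B

We use the splitting forcing of [6], where a key idea is credited to Ben-Neria, except that we allow all ordinals below $\kappa$ as coordinates. The lifting argument follows [6], and fusion for nonstationary supports goes back to Friedman and Magidor [2]. Here fusion is reduced to a diagonal union, with no auxiliary sequence of clubs.

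Assume $V=L[U]$, where $U$ is the normal measure on $\kappa$. Let $\pi_{\beta,\gamma}:M_\beta\to M_\gamma$ be the iterated ultrapowers of $V$ by $U$. Write $\pi_\gamma=\pi_{0,\gamma}$ and $\kappa_\gamma=\pi_\gamma(\kappa)$.

We use the following fact, which is also used in [7]. It goes back to Kunen's analysis of $L[U]$ [8], and is the case $K=L[U]$ of the theorem of [9].

**Fact.** *If $V[G]$ is a set-generic extension of $V=L[U]$ and $i:V[G]\to N$ is the ultrapower by a σ-complete ultrafilter of $V[G]$, then $i\restriction V=\pi_\gamma$ for some ordinal $\gamma$.*

### The forcing

Call $A\subseteq\kappa$ *thin* if $A\cap\mu$ is nonstationary in $\mu$ for every inaccessible $\mu\le\kappa$. For $\alpha<\kappa$, let $\alpha^*$ be the least inaccessible above $\alpha$. Thin sets form a σ-ideal containing all singletons. The completeness and normality of the nonstationary ideals also give:

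- **(a)** A union of fewer than $\alpha^*$ thin subsets of the interval $(\alpha,\kappa)$ is thin.
- **(b)** If $A_\alpha\subseteq(\alpha,\kappa)$ is thin for each $\alpha<\kappa$, then $\bigcup_\alpha A_\alpha$ is thin.

Let $\mathbb P$ be the σ-closed forcing of functions from thin sets to $2$, ordered by extension. Let $\mathbb P_{\le\alpha}$ consist of the conditions with domain contained in $\alpha+1$. It has size less than $\alpha^*$. Write $q_{>\alpha}=q\restriction(\alpha,\kappa)$.

Fix a generic $G$, and let $g=\bigcup G:\kappa\to2$. A condition contained in $g$ is compatible with every member of $G$, so $G=\{p\in\mathbb P:p\subseteq g\}$.

**Lemma 1.** *In $V$, let $D_\alpha\subseteq\mathbb P$ be dense open for $\alpha<\kappa$. Then densely many $q$ satisfy, for all $\alpha<\kappa$,*
$$\{r\in\mathbb P_{\le\alpha}:r\cup q_{>\alpha}\in D_\alpha\}\text{ is dense in }\mathbb P_{\le\alpha}.\tag{3}$$

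*Proof.* For a fixed $\alpha$, any condition can be made to satisfy (3) by adding only coordinates above $\alpha$. To do so, run through all $r\in\mathbb P_{\le\alpha}$. At each step, extend the union of $r$ and the current part above $\alpha$ to some $d\in D_\alpha$, and replace that part by $d_{>\alpha}$. Take unions at limits, using (a). Once (3) holds, it is preserved by further extension.

Starting from any condition, do this for each $\alpha<\kappa$ in turn, taking unions at limits. Stage $\alpha$ adds a thin subset of $(\alpha,\kappa)$ to the domain. By (b), all the unions, including the final one, are conditions. ∎

### Two normal measures

For $p\in\mathbb P$ and $t<2$, put $p^t=\pi_1(p)\cup\{\langle\kappa,t\rangle\}$. Since $\operatorname{dom}p$ is nonstationary, $\kappa\notin\operatorname{dom}\pi_1(p)$, so $p^t\in\pi_1(\mathbb P)$.

**Lemma 2.** *The filter $H_t$ generated by $\{p^t:p\in G\}$ is $\pi_1(\mathbb P)$-generic over $M_1$.*

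*Proof.* Write a given dense open set as $D=[\alpha\mapsto D_\alpha]_U$, with each $D_\alpha$ dense open. Take $q\in G$ as in Lemma 1. By Łoś's theorem, densely many $r\in\pi_1(\mathbb P)_{\le\kappa}$ satisfy $r\cup\pi_1(q)_{>\kappa}\in D$.

The part of $\pi_1(\mathbb P)$ strictly below $\kappa$ is $\mathbb P$. So by genericity, some $p\in G$ extending $q$ satisfies
$$p\cup\{\langle\kappa,t\rangle\}\cup\pi_1(q)_{>\kappa}\in D.$$
The condition $p^t$ extends this one. ∎

Thus $\pi_1$ lifts to $j_t:V[G]\to M_1[H_t]$. Let $U_t$ be the normal measure derived from $j_t$. It contains $g^{-1}\{t\}$, so $U_0\ne U_1$.

Every element of $M_1[H_t]$ is the value of a name $\pi_1(f)(\kappa)$, and so has the form $j_t(f')(\kappa)$ with $f'\in V[G]$. Hence $j_t$ is the ultrapower embedding of $U_t$.

### All ultrapowers

**Lemma 3.** *Let $i:V[G]\to N$ be the ultrapower by a σ-complete ultrafilter. Then $i\restriction V=\pi_n$ for some $n<\omega$, called the length of $i$. The model $N$ depends only on $n$.*

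*Proof.* By the Fact, $i\restriction V=\pi_\gamma$ for some $\gamma$. By elementarity, $N=M_\gamma[i(G)]$ is a σ-closed forcing extension of $M_\gamma$. The sequence $\langle\kappa_m:m<\omega\rangle$ belongs to $N$, which is closed under ω-sequences, and therefore belongs to $M_\gamma$. If $\gamma\ge\omega$, this contradicts the regularity of $\kappa_\omega=\sup_m\kappa_m$ in $M_\gamma$. So $\gamma=n$ is finite.

We claim that every $\xi\in\kappa_n\setminus\{\kappa_0,\dots,\kappa_{n-1}\}$ lies in $\pi_n(A)$ for some thin $A\in V$. For $\xi<\kappa$, take $A=\{\xi\}$. Otherwise $\kappa_{m-1}<\xi<\kappa_m$ for some $1\le m\le n$. Write
$$\xi=\pi_m(f)(\kappa_0,\dots,\kappa_{m-1}),$$
where $f:[\kappa]^m\to\kappa$ satisfies $f(s)>\max s$ for all $s$. Each set $\{f(s):\max s=\alpha\}$ is thin by (a), so $A=\operatorname{ran}f$ is thin by (b). Since $\xi\in\pi_m(A)$ and $\pi_{m,n}$ fixes $\xi$, the claim follows.

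By density, some $p\in G$ has $A\subseteq\operatorname{dom}p$. Then $i(g)(\xi)=\pi_n(p)(\xi)$, a value independent of $i$. So if $i':V[G]\to N'$ also has length $n$, the functions $i(g)$ and $i'(g)$ differ in at most $n$ places. Since $G$ is recovered from $g$,
$$N=M_n[i(g)]=M_n[i'(g)]=N'.\qquad∎$$

### Verification of Theorem B

*The only measurable cardinal of $V[G]$ is $\kappa$.* By Lemma 3, every nontrivial ultrapower embedding has critical point $\kappa$.

*The only normal measures are $U_0$ and $U_1$.* Let $D$ be a normal measure on $\kappa$, with embedding $i$ of length $n\ge1$. Put $t=i(g)(\kappa)$. If $X=\dot X^G\in U_t$, then for some $p\in G$, the condition $p^t$ forces $\kappa\in\pi_1(\dot X)$ over $M_1$. Applying $\pi_{1,n}$, we get, over $M_n$,
$$\pi_n(p)\cup\{\langle\kappa,t\rangle\}\Vdash\kappa\in\pi_n(\dot X).$$
This condition belongs to $i(G)$, so $X\in D$. Hence $U_t\subseteq D$, and $D=U_t$.

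*They have the same ultrapower.* Both embeddings have length $1$, so Lemma 3 applies.

*Weak UA holds.* Recall that a finite composition of internal ultrapower embeddings is an internal ultrapower embedding. If $i:V[G]\to N$ has length $n$, follow it by the ultrapower of $N$ by $i(U_0)$. The composite sends $\kappa$ to
$$i(j_0(\kappa))=\pi_n(\kappa_1)=\kappa_{n+1},$$
so it has length $n+1$. Repeating this, we can continue any two ultrapowers of $V[G]$, by internal ultrapowers, to ultrapowers of the same length. By Lemma 3, the resulting models are equal. ∎

**Proof of the Main Theorem.** From a measurable cardinal, pass to $L[U]$ and force with $\mathbb P$. The extension satisfies Weak UA and the hypothesis of Theorem A. Take $\mathcal V=U_0$ and $\mathcal W=W$. ∎
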